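# Determinant solutions and continuous limits of the symmetric discrete Painlevé equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct hypergeometric solutions of every order to the symmetric $q$-Painlevé equations of types $E_6^{(1)}$, $E_7^{(1)}$, $E_8^{(1)}$ and to the symmetric elliptic Painlevé equation. One determinant formula covers all cases, and its entries involve only the simplest solution at shifted times. We also prove that the elliptic equation, symmetric or not, and the $q$-Painlevé equation of type $E_8^{(1)}$ tend directly to the Painlevé VI equation with four free parameters. The symmetric $q$-equation of type $E_8^{(1)}$ tends to the Painlevé V equation. In each limit the solutions converge.

## 1 Introduction

Many discrete Painlevé equations are single three-point recurrences. An example is

$$
(\widetilde XX-1)(X\underset{\sim}{X}-1)=\tau^2\frac{(X-b_1)(X-b_1^{-1})(X-b_3)(X-b_3^{-1})}{(X-b_5\tau)(X-b_5^{-1}\tau)},\tag{1.1}
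$$

where $\widetilde X=X(p\tau)$ and $\underset{\sim}{X}=X(\tau/p)$. This is the symmetric form of the system $q$-P$(E_6^{(1)})$ in Sakai's classification [20]. Its time evolution is a square root of a translation in the affine Weyl group, restricted to a subspace of the parameters. This mechanism is called projective reduction [10].

Kajiwara and Nakazono [9] found the simplest hypergeometric solution of each symmetric $q$-Painlevé equation, from type $(A_2+A_1)^{(1)}$ to type $E_8^{(1)}$. They computed continuous limits in all cases but the last. Two problems remain. (i) Each of their solutions should be the first of an infinite family given by determinants. (ii) They record that no direct continuous limit is known for $q$-P$(E_8^{(1)})$ or for its symmetric form.

For (i), determinant formulas are known for the symmetric equations of types $(A_2+A_1)^{(1)}$ [10], $A_4^{(1)}$ [15] and $D_5^{(1)}$ [12]. For the asymmetric equations of higher type there are hypergeometric $\tau$-functions [13, 16] and Padé interpolation formulas [14, 17]. Their entries are hypergeometric functions with shifted parameters, adapted to the full time step. Special solutions of a different elliptic projective reduction appear in [7]. We know of no formula for the higher solutions of the symmetric equations of type $E$.

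For (ii), the Painlevé VI equation is a limit of $q$-P$(D_5^{(1)})$ [6, 3] and of the symmetric $q$-P$(E_7^{(1)})$ [4]. It can therefore be reached from the top of Sakai's list by first degenerating the curve that carries the base points. In our limit to Painlevé VI that curve keeps its type and modulus, and the base points collide in pairs. Rains [19] found a limit of this kind for elliptic hypergeometric integrals.

This paper answers both problems. Theorem 3.1 gives the solution of order $N$ in terms of $N+1$ values of the simplest one. Theorems 4.1 and 4.4 give the continuous limits, with convergence of general solutions as well as hypergeometric ones.

Section 2 sets up the equations and a Bäcklund transformation. Section 3 constructs the hypergeometric solutions, and Section 4 treats the continuous limits. Three lemmas are proved in Section 5. Section 6 contains concluding remarks.

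## 2 Symmetric discrete Painlevé equations

Let $([x],\varphi(x))$ be one of the pairs

$$
(\sigma(x),\wp(x)),\qquad (2\sinh(x/2),\,2\cosh x),\qquad (x,x^2),
$$

where $\sigma$ and $\wp$ are the Weierstrass functions. Write $[x\pm y]=[x+y][x-y]$. Then $\varphi(x)-\varphi(y)=[x\pm y]$, up to the factor $-[x]^{-2}[y]^{-2}$ in the first case. For a quadruple $u=(u_1,\dots,u_4)$ put

$$
\ell(x,y;\rho)=\frac{[y\pm(x-\rho)]}{[y\pm(x+\rho)]},\qquad \Pi(x;u)=\prod_{k=1}^4\frac{[x-u_k]}{[x+u_k]}.
$$

### Elliptic type

Take parameters $\beta_k,\xi_k$ $(k=1,\dots,4)$ with $\sum\xi_k=0$, and set

$$
t_j=t_0+j\eta,\qquad z_j=t_j+t_{j+1},
$$

$$
u_{jk}=t_j-(-1)^j\xi_k-\beta_k,\qquad v_{jk}=t_j-(-1)^j\xi_k+\beta_k.\tag{2.1}
$$

We study the following equation for $X_j=\varphi(x_j)$:

$$
\ell(x_j,x_{j+1};z_j)\,\ell(x_j,x_{j-1};z_{j-1})=\Pi(x_j;u_j)\,\Pi(x_j;v_j).\tag{2.2}
$$

For $[x]=\sigma(x)$ this is Sakai's elliptic Painlevé equation in factorized form (cf. [11, 5]). It is **symmetric** when $\xi=0$, and it is unchanged by $\beta_k\mapsto-\beta_k$.

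After clearing denominators and removing the factor $[2x_j]$, (2.2) is a polynomial relation among $X_{j-1},X_j,X_{j+1}\in\mathbb P^1$ (see Section 5.1). We always read such equations in this polynomial form.

### Type $E_8^{(1)}$

Let $[x]=2\sinh(x/2)$, and put

$$
w=e^{x_j},\quad \tau=e^{t_j},\quad p=e^\eta,\quad b_{2k-1}=e^{-\xi_k+\beta_k},\quad b_{2k}=e^{-\xi_k-\beta_k}.
$$

For even $j$, (2.2) reads $\Phi_1(w)/\Phi_1(w^{-1})=\Phi_2(w)/\Phi_2(w^{-1})$, where

$$
\Phi_1=\bigl(X_{j+1}-\varphi(x_j-z_j)\bigr)\bigl(X_{j-1}-\varphi(x_j-z_{j-1})\bigr),\qquad \Phi_2=w^{-4}\prod_{i=1}^8(w-b_i\tau).
$$

For odd $j$, each $b_i$ is inverted. Apply $\Phi\mapsto\{w\Phi(w)-w^{-1}\Phi(w^{-1})\}/(w-w^{-1})$ to both numerators and both denominators. The result is $q$-P$(E_8^{(1)})$ as written in [9, §2]. The case $\xi=0$ is its symmetric form.

### Type $E_7^{(1)}$

Keep the same $[x]$ and take $\xi=(M,M,-M,-M)$. Put $X_j=e^{M-t_j}Z_j$ for even $j$ and $X_j=e^{M+t_j}/Z_j$ for odd $j$. As $M\to+\infty$, (2.2) becomes, for both parities,

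$$
\frac{(Z_{j+1}Z_j-e^{2z_j})(Z_jZ_{j-1}-e^{2z_{j-1}})}{(Z_{j+1}Z_j-1)(Z_jZ_{j-1}-1)}
=\frac{\prod_{k=3,4}(Z_j-e^{2t_j+\beta_k})(Z_j-e^{2t_j-\beta_k})}{\prod_{k=1,2}(Z_j-e^{\beta_k})(Z_j-e^{-\beta_k})}.\tag{2.3}
$$

This is the symmetric $q$-P$(E_7^{(1)})$ of [9], with time $e^{z_{j-1}}$, $p=e^{2\eta}$ and

$$
(b_5,b_7,b_1,b_3)=(e^{\beta_1},e^{\beta_2},e^{\eta+\beta_3},e^{\eta+\beta_4}).
$$

### Type $E_6^{(1)}$

In (2.3), replace $(2t_j,\beta_3,\beta_4)$ by $(2t_j+M,\beta_3+M,\beta_4-M)$ and let $M\to+\infty$. We obtain (1.1), with $p=e^{2\eta}$, $\tau=e^{2t_j+(\beta_4-\beta_3)/2}$ and

$$
(b_1,b_3,b_5)=(e^{\beta_1},e^{\beta_2},e^{-(\beta_3+\beta_4)/2}).
$$

### A Bäcklund transformation

The transformation below is a reflection in Sakai's Weyl group. In suitable coordinates it is the Yang–Baxter map $F_{\rm I}$ of Adler, Bobenko and Suris [1], whose relation to the elliptic Painlevé equation is due to Atkinson and Yamada [2]. We prove the statements that we need.

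For a quadruple $u$, let $\langle X;u\rangle$ be the Möbius function of $X$ with values $0,1,\infty$ at $\varphi(u_1),\varphi(u_2),\varphi(u_4)$. Let $S(u)$ be its value at $\varphi(u_3)$. If $u_k=z/2-h_k$ and $\sum h_k=0$, then

$$
S(u)=S_h(z):=\frac{[h_1-h_3][h_2-h_4]}{[h_1-h_2][h_3-h_4]}\cdot\frac{[z\pm(h_1+h_3)]}{[z\pm(h_1+h_2)]}.\tag{2.4}
$$

In particular $S_h(z)=S_h(-z)=S_{-h}(z)$.

Parameters are taken to be generic. Polynomial identities then extend by continuity as long as each quadruple gives four distinct points. Define

$$
\begin{aligned}
F_{s,s'}(Q;Q',Q'')={}&\{(s'-s)Q+s(1-s')\}Q'Q''\\
&+s'(s-1)Q(Q'+Q'')+s'Q\{(1-s')Q+s'-s\}.
\end{aligned}\tag{2.5}
$$

**Lemma 2.1.** *Let $\sum u_k=2\rho+2\rho'$, $s=S(u)$ and $s'=S(u-\rho)=S(u-\rho')$. Then $\ell(x,y;\rho)\,\ell(x,w;\rho')=\Pi(x;u)$ is equivalent to*

$$
F_{s,s'}\bigl(\langle\varphi(x);u\rangle;\ \langle\varphi(y);u-\rho\rangle,\ \langle\varphi(w);u-\rho'\rangle\bigr)=0.
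$$

Each coordinate $Q=\langle X;u\rangle$ carries its own cross-ratio $s=S(u)$, and we write $\hat Q=s(Q-1)/(Q-s)$.

**Lemma 2.2.** *(i) The relation $F_{s,s'}(Q;Q',Q'')=0$ is preserved when all three variables are hatted. It is equivalent to*

$$
Q''=s'Q\,P(Q,Q'),\qquad P(Q,Q')=\frac{\hat Q/s-\hat Q'/s'}{\hat Q-\hat Q'}.\tag{2.6}
$$

*(ii) Place four variables at the corners of a square, with opposite corners carrying equal cross-ratios. To each corner attach the relation $F=0$ between that corner, as first argument, and its two neighbours. Then the relations at two adjacent corners imply the other two.*

The proofs are in Section 5. Now put $\lambda=-\eta-\frac12\sum\beta_k$, so that $\sum_ku_{jk}=2z_j+2\lambda$ and $\sum_kv_{jk}=2z_{j-1}-2\lambda$. Consider

$$
\begin{aligned}
\ell(x_j,x_{j+1};z_j)\,\ell(x_j,y_j;\lambda)&=\Pi(x_j;u_j),\\
\ell(x_j,x_{j-1};z_{j-1})\,\ell(x_j,y_j;-\lambda)&=\Pi(x_j;v_j).
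\end{aligned}\tag{2.7}
$$

We call the four points $(\varphi(u_{jk}),\varphi(v_{j+1,k}))$ of the $(X_j,X_{j+1})$-plane the *centres*.

**Proposition 2.3.** *Let $[2\lambda]\ne0$, and let $X$ be a solution of (2.2) that avoids the centres. Then (2.7) determines $Y_j=\varphi(y_j)$, and $Y$ solves (2.2) with $\beta_k+\lambda$ in place of $\beta_k$.*

**Proof.** The two equations (2.7) are linear and homogeneous in the pair $[y_j\pm(x_j+\lambda)]$, $[y_j\pm(x_j-\lambda)]$. Their determinant is (2.2), so they define the same $Y_j$.

The new parameters have $\lambda'=-\lambda$, $u_j'=u_j-\lambda$ and $v_j'=v_j+\lambda$. Put

$$
Q=\langle X_j;u_j\rangle,\quad Q'=\langle Y_j;u'_j\rangle,\quad \tilde Q'=\langle Y_{j+1};v'_{j+1}\rangle,\quad \tilde Q=\langle X_{j+1};v_{j+1}\rangle,\tag{2.8}
$$

and place these on a square in this order. We have $v_{j+1}=z_j-u_j$. By (2.4), $Q$ and $\tilde Q'$ carry the cross-ratio $s_+$, while $Q'$ and $\tilde Q$ carry $s_-$, where

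$$
s_\pm=S_h(z_j\pm\lambda),\qquad h_k=(-1)^j\xi_k+\beta_k-\tfrac14\textstyle\sum_l\beta_l.\tag{2.9}
$$

By Lemma 2.1, equations (2.7) are the relations at the corners $Q$ and $\tilde Q$. Lemma 2.2 gives the relations at $Q'$ and $\tilde Q'$. These are (2.7) with $x$ and $y$ exchanged and with the new parameters. Their determinant is (2.2) for $Y$. ∎

## 3 Hypergeometric solutions to the symmetric discrete Painlevé equations

Take $\gamma_k$ with $\sum\gamma_k=0$ and put

$$
\beta_k^{(N)}=(-1)^N\gamma_k-(N+\tfrac12)\eta\qquad(N=0,1,2,\dots).\tag{3.1}
$$

Every $\beta$ with $\sum\beta_k=-(4N+2)\eta$ has this form. A superscript $(N)$ refers to these parameters. We allow any $\xi$, the symmetric case being $\xi=0$.

For $N=0$ we have $\lambda=0$, and

$$
F_{s,s}(Q;Q',Q'')=s(1-s)(Q'-Q)(Q''-Q).
$$

So both equations (2.7), and hence (2.2), follow from the discrete Riccati equation

$$
\langle X^{(0)}_{j+1};v^{(0)}_{j+1}\rangle=\langle X^{(0)}_j;u^{(0)}_j\rangle.\tag{3.2}
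$$

For the symmetric types $E_8^{(1)}$, $E_7^{(1)}$ and $E_6^{(1)}$, this is the Riccati equation solved in [9, §3] by ${}_8W_7$, ${}_8W_7$ and ${}_2\varphi_1$ series, respectively. For the elliptic Riccati equation see [8].

### 3.1 Elliptic type and type $E_8^{(1)}$

Given a solution of (3.2), put

$$
r_j=\langle X^{(0)}_j;u^{(0)}_j\rangle,\qquad s_j=S(u^{(0)}_j),\qquad \hat r_j=\frac{s_j(r_j-1)}{r_j-s_j}.
$$

Form the sequences $c_0,c_1,c_2,c_3,\ldots=1,\ r,\ s,\ sr,\ s^2,\ s^2r,\ldots$, and define

$$
D_j^n(r;m)=\det\bigl(c_{m+l}(j-n+1+2i)\bigr)_{i,l=0}^{n-1},\qquad R_j^n(r)=\frac{D_j^n(r;1)}{D_j^n(r;0)},\tag{3.3}
$$

with $D_j^0=1$. These are the classical determinants of rational interpolation. Let

$$
a_j^n=R_j^n(r)\quad(n\text{ odd}),\qquad a_j^n=R_j^n(\hat r)\quad(n\text{ even}).
$$

Define $\hat a_j^n$ in the same way with $r$ and $\hat r$ exchanged.

**Theorem 3.1.** *For every $N\ge0$, the formula*

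$$
\langle X_j^{(N)};u_j^{(N)}\rangle=(-1)^N\frac{a_j^{N+1}\,a_{j-1}^{N}}{s_{j-N}\,s_{j-N+2}\cdots s_{j+N-2}}\tag{3.4}
$$

*defines a solution of (2.2) with $\beta=\beta^{(N)}$, provided that the determinants do not vanish. For any fixed $\xi$ and generic $t_0,\eta,\gamma$ and initial value, none of them vanishes. In that case $X_j^{(N)}$ is a rational function of degree exactly $2N+1$ in the initial value $X_0^{(0)}$.*

Here "generic" means outside a countable union of proper analytic subsets. For $N=1$ the formula is

$$
\langle X_j^{(1)};u_j^{(1)}\rangle=\frac{r_{j-1}}{s_{j-1}}\cdot\frac{s_{j-1}\hat r_{j+1}-s_{j+1}\hat r_{j-1}}{\hat r_{j+1}-\hat r_{j-1}}.
$$

When $\xi=0$, the parity of $j$ does not enter (3.4). A meromorphic solution $X^{(0)}(t)$ of (3.2) then gives a meromorphic solution $X^{(N)}(t)$.

To prove the theorem, note that $\lambda^{(n)}=2n\eta$ and $\beta^{(n)}+\lambda^{(n)}=-\beta^{(n-1)}$. So Proposition 2.3, applied with the parameters $-\beta^{(n-1)}$, turns a solution $X^{(n-1)}$ into a solution $X^{(n)}$. The next lemma is proved in Section 5.

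**Lemma 3.2.** *For generic parameters this recursion is defined on the general solution of (3.2), and $X_j^{(n)}$ has degree $2n+1$ in the initial value.*

**Proof of Theorem 3.1.** Put

$$
U_j^n=\langle X_j^{(n)};u_j^{(n)}\rangle,\qquad V_j^n=\langle X_{j+1}^{(n)};v_{j+1}^{(n)}\rangle.
$$

By (2.4) and (2.9), these carry the cross-ratios $s_{j+n}$ and $s_{j-n}$, respectively. Equation (3.2) says that $U_j^0=V_j^0=r_j$.

Changing the sign of $\beta$ exchanges $u$ and $v$. The square (2.8) is therefore $(U_j^n,V_{j-1}^{n-1},U_{j+1}^{n-1},V_j^n)$, and (2.6) gives

$$
U_j^n=s_{j+n}V_{j-1}^{n-1}P,\qquad V_j^n=s_{j-n}U_{j+1}^{n-1}P,\qquad P=P(U_{j+1}^{n-1},V_{j-1}^{n-1}).\tag{3.5}
$$

The same recursion holds for the hatted variables.

Jacobi's identity for (3.3) reads

$$
D_j^{n+1}(m)\,D_j^{n-1}(m+1)=D_{j-1}^n(m)\,D_{j+1}^n(m+1)-D_{j-1}^n(m+1)\,D_{j+1}^n(m).
$$

Moreover $D_j^n(2)=\pi_j^nD_j^n(0)$, where $\pi_j^n=s_{j-n+1}s_{j-n+3}\cdots s_{j+n-1}$. Dividing the case $m=1$ by the case $m=0$ gives

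$$
\frac{R_j^{n+1}}{R_j^{n-1}}=\frac{s_{j+n}R_{j-1}^n-s_{j-n}R_{j+1}^n}{R_{j+1}^n-R_{j-1}^n}.\tag{3.6}
$$

We prove by induction on $n$ that

$$
U_j^n=(-1)^n\frac{a_j^{n+1}a_{j-1}^n}{\pi_{j-1}^n},\qquad V_j^n=(-1)^n\frac{a_j^{n+1}a_{j+1}^n}{\pi_{j+1}^n},\tag{3.7}
$$

together with the hatted versions. The case $n=0$ is clear.

By the case $n-1$, the variables $\hat U_{j+1}^{n-1}$ and $\hat V_{j-1}^{n-1}$ are the same multiple of $\hat a_{j+1}^n$ and $\hat a_{j-1}^n$. The ratios $\hat a^n$ and $a^{n\pm1}$ are built from the same sequence, so (3.6) gives

$$
P=\frac{\hat a_{j+1}^n/s_{j+n}-\hat a_{j-1}^n/s_{j-n}}{\hat a_{j+1}^n-\hat a_{j-1}^n}
=-\frac1{s_{j+n}s_{j-n}}\cdot\frac{a_j^{n+1}}{a_j^{n-1}}.\tag{3.8}
$$

Substituting (3.8) in (3.5) yields (3.7). The hatted formulas follow in the same way.

The same induction shows that no determinant vanishes identically in the initial value. Indeed, by Jacobi's identity the determinants of size $n+1$ are nonzero multiples of the numerator and denominator of $P$, or of its hatted version. These cannot both vanish, since $s_{j+n}\ne s_{j-n}$. If one of them vanished identically, $X_j^{(n)}$ would be constant, contrary to Lemma 3.2.

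This proves the theorem for generic parameters. The remaining cases follow by continuity. ∎

For the symmetric $q$-P$(E_8^{(1)})$, the condition on the parameters is $b_1b_3b_5b_7=p^{-4N-2}$. The result of [9] is the case $N=0$.

### 3.2 Types $E_7^{(1)}$ and $E_6^{(1)}$

**Corollary 3.3.** *Theorem 3.1 holds for the symmetric equations (2.3) and (1.1), with the points $\varphi(u_{jk})$ replaced as follows.*

| Type | Points | Condition of order $N$ |
|---|---|---|
| $E_7^{(1)}$ | $(e^{\beta_1},e^{\beta_2},e^{2t_j-\beta_3},e^{2t_j-\beta_4})$ | $b_1b_3b_5b_7=p^{-2N}$ |
| $E_6^{(1)}$ | $(e^{\beta_1},e^{\beta_2},e^{2t_j-\beta_3},\infty)$ | $b_5^2=p^{2N+1}b_1b_3$ |

*For $E_6^{(1)}$ with odd $N$, the indices $3$ and $4$ exchange roles at level $N$, so the points there are $(e^{\beta_1},e^{\beta_2},\infty,e^{2t_j-\beta_4})$.*

**Proof.** Formula (3.4) involves only cross-ratios, so the Möbius changes of variable in Section 2 do not affect it. In the two limits $M\to+\infty$, the points $\varphi(u_{jk})$ tend to the listed ones, which are distinct. The exchange for odd $N$ comes from the sign in (3.1). The eight base points in Section 5.3 also remain distinct, so the proof of Lemma 3.2 is unchanged. ∎

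## 4 Continuous limits

Our limits are systems of the form

$$
\delta f=\frac{2\kappa C(f)}{g-f}-L(f),\qquad
\delta g=\frac{2\kappa C(g)}{g-f}-L(g)-\kappa C'(g).\tag{4.1}
$$

Here $\delta$ is a derivation in $s$, $C$ is a monic cubic, and $L$ is a quadratic with leading coefficient $-2\kappa-\theta_4$. The system is holomorphic on $\mathbb P^1\times\mathbb P^1$ away from $f=g$.

Let $\kappa\ne0$ and $\mu=\kappa/(g-f)$. Subtracting the two equations and expanding in $g-f$ gives

$$
\delta f=2C(f)\mu-L(f),\qquad \delta\mu=-C'(f)\mu^2+L'(f)\mu-\kappa(\kappa+\theta_4).\tag{4.2}
$$

For the choices below, this is Okamoto's Hamiltonian form of the Painlevé VI or V equation [18].

We say that (2.2) **tends to** (4.1), for a given function $s(t)$ and given coordinates $(f_j,g_j)$ of $(X_j,Y_j)$, if the following holds.

> Let $(f,g)$ solve (4.1) along a segment $[t_0,t_0+T]\subset\mathbb C$ on which $f\ne g$, $\dot s=ds/dt\ne0$, and $s$ avoids the fixed singular points. Let $\eta=T/n$, and let $(f_0,g_0)$ be within $O(\eta)$ of $(f(t_0),g(t_0))$. Then, as $n\to\infty$, $(f_j,g_j)$ is within $O(\eta)$ of $(f(t_j),g(t_j))$ in the chordal metric, uniformly for $0\le j\le n$.

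For $\kappa=0$ we mean the same statement for (3.2) and the Riccati equation $\delta f=-L(f)$.

It suffices to show that the step $(f_j,g_j)\mapsto(f_{j+1},g_{j+1})$ is holomorphic in $(t_j,f_j,g_j,\eta)$ and agrees with the flow up to $O(\eta^2)$. The discrete Gronwall inequality then gives the estimate, as for Euler's method.

Both proofs use one expansion. In (2.5), put $s'=s+\epsilon(s-1)$. Then $F_{s,s'}/(s-1)$ is a polynomial in $s$ and $\epsilon$. Its term of order zero in $\epsilon$ is $-s(Q'-Q)(Q''-Q)$. At $Q''=Q$, its coefficient of $\epsilon$ is $Q(Q-1)(Q'-s)$. Hence, for the variables (2.8),

$$
\tilde Q=Q+\epsilon\,\frac{Q(Q-1)(Q'-s_+)}{s_+(Q'-Q)}+O(\epsilon^2),\qquad \epsilon=\frac{s_--s_+}{s_+-1}.\tag{4.3}
$$

This map is holomorphic for small $\epsilon$ and $Q\neq Q'$, even near $s_+=1$.

### 4.1 Elliptic type and $q$-P$(E_8^{(1)})$

**Theorem 4.1.** *Fix any of the three functions $[x]$, and fix $\xi$ with $[\xi_k-\xi_l]\ne0$ for $k\ne l$. Put*

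$$
\beta_k=-2\eta\theta_k,\qquad 2\kappa=1-\textstyle\sum\theta_k,\qquad s=S_\xi(2t),
$$

$$
f_j=\langle X_j;t_j-(-1)^j\xi\rangle,\qquad g_j=\langle Y_j;t_j-(-1)^j\xi\rangle.
$$

*Then (2.2) tends to (4.1) with $\delta=s(s-1)\,d/ds$, $C=f(f-1)(f-s)$ and*

$$
L=\theta_1(f-1)(f-s)+\theta_2f(f-s)+(\theta_3-1)f(f-1).
$$

*Thus the limit $f$ solves the Painlevé VI equation with standard parameters $\bigl(\tfrac12\theta_4^2,\,-\tfrac12\theta_1^2,\,\tfrac12\theta_2^2,\,\tfrac12(1-\theta_3^2)\bigr)$.*

**Proof.** We have $\lambda=-2\kappa\eta$. Since $S_{-\xi}=S_\xi$, (2.9) gives, for both parities of $j$,

$$
s_+=s+O(\eta),\qquad \epsilon=\frac{2\kappa\eta\dot s}{s-1}+O(\eta^2).
$$

The changes of coordinate $f_j\mapsto Q$, $g_j\mapsto Q'$ and $\tilde Q\mapsto f_{j+1}$ are Möbius maps. They are holomorphic in $\eta$ and equal the identity at $\eta=0$. An infinitesimal Möbius map is a quadratic vector field, so (4.3) yields

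$$
f_{j+1}=f_j+\frac{\eta\dot s}{s(s-1)}\left\{\frac{2\kappa C(f_j)}{g_j-f_j}+K(f_j)\right\}+O(\eta^2),\tag{4.4}
$$

where $K$ is a polynomial of degree at most two that does not depend on $g_j$.

To find $K$, we use the fact that $X_j=\varphi(u_{jk})$ forces $X_{j+1}=\varphi(v_{j+1,k})$. In the coordinate $f$, these two points differ from the $k$-th of the values $0,1,s,\infty$, taken at the respective times, by $\eta\theta_k$ times a factor independent of $\theta$, up to $O(\eta^2)$. At $\infty$ we use the coordinate $1/f$.

The cases $k=1,2,3$ give

$$
K=f(f-1)+d_1\theta_1(f-1)(f-s)+d_2\theta_2f(f-s)+d_3\theta_3f(f-1),
$$

with $d_k$ independent of $\theta$. The case $k=4$ says that the coefficient of $f_j^2$ in the braces of (4.4), expanded at $f_j=\infty$, is $d_4\theta_4$. That is,

$$
-2\kappa+1+d_1\theta_1+d_2\theta_2+d_3\theta_3=d_4\theta_4.
$$

This holds for all $\theta$, and $1-2\kappa=\sum\theta_k$. Hence $d_1=d_2=d_3=-1$, and $K=-L$.

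By Proposition 2.3, the same calculation applies to $Y$, with $(\theta_k,\kappa)$ replaced by $(\theta_k+\kappa,-\kappa)$. This replaces $L$ by $L+\kappa C'$ and gives the second equation of (4.1).

For $\kappa=0$, equation (3.2) is $\tilde Q=Q$, and (4.4) holds without its first term in braces. ∎

The signs of the $\theta_k$ can always be chosen so that $\kappa\ne0$. Hence every solution of Painlevé VI, for any parameter values, is locally such a limit near a generic point. The parameters $\xi$ and the modulus of the curve survive only in the change of time $s=S_\xi(2t)$.

**Corollary 4.2.** *Let $\omega_1+\omega_2+\omega_3=0$ be half-periods, $e_i=\wp(\omega_i)$ and $\omega_0=0$. The symmetric elliptic equation with $\beta_k=\omega_{k-1}-2\eta\theta_k$ tends to Painlevé VI with four free parameters, in the variable*

$$
s=\frac{(e_3-e_1)(\wp(2t)-e_2)}{(e_3-e_2)(\wp(2t)-e_1)}.
$$

**Proof.** Take $\xi_k=\omega_{k-1}$. By the quasi-periodicity of $\sigma$, the right-hand sides of (2.2) for $(\xi,\beta)$ and for $(0,\beta+\xi)$ differ by the factor $\exp\bigl(\pm4x_j\sum_{i=1}^3\zeta(\omega_i)\bigr)=1$. Finally, $S_\xi(2t)$ is the Möbius function of $\wp(2t)$ with values $\infty,0,1$ at $e_1,e_2,e_3$. ∎

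The determinant solutions also have a limit. Let $\kappa=0$ in Theorem 4.1, let $f$ solve $\delta f=-L(f)$, and put $\hat f=s(f-1)/(f-s)$. Define $A^n$ and $\hat A^n$ as $a^n$ and $\hat a^n$ were defined, using $f,\hat f$ for $r,\hat r$ and Wronskians in $s$ for the determinants (3.3).

**Proposition 4.3.** *Where $f\ne0,1,s,\infty$ and these Wronskians do not vanish, the solution (3.4) converges to $(-s)^{-N}A^{N+1}A^N$. This function solves Painlevé VI with*

$$
\theta_k^{(N)}=(-1)^N(\theta_k-\tfrac14)+\tfrac N2+\tfrac14.
$$

**Proof.** Let $\mathcal T$ be two steps of (3.2), acting on holomorphic functions of $(t,f,\eta)$. By (4.4), the operator $(\mathcal T-1)/2\eta$ preserves holomorphy and reduces at $\eta=0$ to the total derivative $d/dt$.

Replace the rows of $D_j^n$ by their successive differences. Then $(2\eta)^{-n(n-1)/2}D_j^n$ tends to the Wronskian in $t$. The factor that converts it to the Wronskian in $s$ cancels in $R_j^n$. This proves convergence.

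For $N\ge1$, the pair $(X^{(N)},X^{(N-1)})$ is a pair $(X,Y)$ with parameters $\theta^{(N)}$ and $\kappa=-N$. By (3.5) and (3.8), the ratio of the two limits is

$$
1-\frac{\hat A^N}{s\,d\hat A^N/ds}\neq1.
$$

So the limit stays off the diagonal $f=g$, and Theorem 4.1 shows that it solves (4.1). ∎

### 4.2 Symmetric $q$-P$(E_8^{(1)})$

Here $\xi=0$, and there are only two half-periods. Corollary 4.2 therefore has no direct analogue, and we send two parameters to $0$ and $\infty$ instead.

**Theorem 4.4.** *In the symmetric $q$-P$(E_8^{(1)})$, put $p=e^\eta$ and*

$$
b_1=p^{-2\theta_1},\qquad b_3=\frac4\eta\,p^{-\theta_0},\qquad b_5=-\frac\eta4\,p^{-\theta_0},\qquad b_7=-p^{-2\theta_4},
$$

$$
2\kappa=1-\theta_0-\theta_1-\theta_4,\qquad s=\cosh^2t,\qquad f_j=\frac{X_j-2\cosh t_j}{X_j+2\cosh t_j}.
$$

*Define $g_j$ from $Y_j$ in the same way. Then the equation tends to (4.1) with $\delta=s\,d/ds$, $C=f(f-1)^2$ and*

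$$
L=\theta_1(f-1)^2+(\theta_0-1)f(f-1)-sf.
$$

*Thus the limit $f$ solves the Painlevé V equation*

$$
\delta^2f=\Bigl(\frac1{2f}+\frac1{f-1}\Bigr)(\delta f)^2+\frac{(f-1)^2}{2}\Bigl(\theta_4^2f-\frac{\theta_1^2}{f}\Bigr)+\theta_0sf-\frac{s^2f(f+1)}{2(f-1)}.
$$

**Proof.** Choose the logarithms $\beta_k$ so that $\lambda=-2\kappa\eta$. The marked points are holomorphic in $\eta$ in the coordinate $f$. Up to $O(\eta^2)$ they are as follows.

| | $\varphi(u_{jk})$ | $\varphi(v_{j+1,k})$ |
|---|---|---|
| $k=1$: $f$ | $\eta\theta_1\tanh t$ | $-\eta\theta_1\tanh t$ |
| $k=2$: $f$ | $1-\eta e^{t}\cosh t$ | $1-\eta e^{-t}\cosh t$ |
| $k=3$: $f$ | $1+\eta e^{-t}\cosh t$ | $1+\eta e^{t}\cosh t$ |
| $k=4$: $1/f$ | $\eta\theta_4\tanh t$ | $-\eta\theta_4\tanh t$ |

It follows that $(S_h(z)-1)/\eta$ is holomorphic and equals $2\cosh^2(z/2)$ at $\eta=0$. By (2.9), $s_+=1+O(\eta)$ and $\epsilon=2\kappa\eta\dot s/s+O(\eta^2)$. So (4.3) contributes

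$$
\frac{\eta\dot s}{s}\left\{\frac{2\kappa f(f-1)^2}{g-f}+2\kappa f(f-1)\right\}
$$

to $f_{j+1}-f_j$.

The changes of coordinate contribute the Möbius map that takes the left column of the table to the right column for $k=1,2,4$. Since $\dot s/s=2\tanh t$, its increment is

$$
\frac{\eta\dot s}{s}\bigl\{\theta_1(f-1)+\theta_4f(f-1)+sf\bigr\}.
$$

The sum of the two contributions gives the first equation of (4.1).

Passing to $Y$ replaces $(\theta_0,\theta_1,\theta_4,\kappa)$ by $(\theta_0+2\kappa,\theta_1+\kappa,\theta_4+\kappa,-\kappa)$. This gives the second equation. Eliminating $\mu$ from (4.2) gives the stated equation for $f$. ∎

The condition $\kappa=0$ corresponds to $b_1b_3b_5b_7=p^{-2}$. So the ${}_8W_7$ solutions of [9], taken with convergent initial values, tend to the confluent hypergeometric solutions $\delta f=-L(f)$ of Painlevé V.

## 5 Proofs of Lemmas 2.1, 2.2 and 3.2

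### 5.1 Proof of Lemma 2.1

The equality $S(u-\rho)=S(u-\rho')$ follows from (2.4), because $S_h$ is even. The relation to be studied is $\mathcal N(x)=\mathcal N(-x)$, where

$$
\mathcal N(x)=[y\pm(x-\rho)]\,[w\pm(x-\rho')]\prod_{k=1}^4[x+u_k].
$$

Up to sign, this is a product of eight factors $[x-c_i]$ with $\sum c_i=0$.

In the elliptic case, $\mathcal N(x)/[x]^8$ is an elliptic function whose only pole is at $0$ and has order at most eight. Its odd part is $\wp'(x)$ times a polynomial of degree at most two in $\wp(x)$. In the other two cases, $\sum c_i=0$ removes the top term of the odd part, which is then $[2x]$ times such a polynomial in $\varphi(x)$. With twelve factors, the same argument gives the polynomial form of (2.2).

The relation is therefore a polynomial equation $G(X,Y,W)=0$ of degree $(2,1,1)$ in $X=\varphi(x)$, $Y=\varphi(y)$, $W=\varphi(w)$. At $x=u_k$ the term $\mathcal N(-x)$ vanishes, so

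$$
G(\varphi(u_k),Y,W)=C_k\bigl(Y-\varphi(u_k-\rho)\bigr)\bigl(W-\varphi(u_k-\rho')\bigr),\qquad C_k\ne0.\tag{5.1}
$$

Property (5.1) determines $G$ up to a constant. Indeed, the values of a quadratic in $X$ at four points satisfy one linear relation, with nonzero coefficients. Any three of the four products in (5.1) are linearly independent, so this relation fixes the ratios of the $C_k$.

At $Q=0,1,s$, the polynomial (2.5) equals, respectively,

$$
s(1-s')Q'Q'',\qquad s'(1-s)(Q'-1)(Q''-1),\qquad s(1-s)(Q'-s')(Q''-s').
$$

Its coefficient of $Q^2$ is the constant $s'(1-s')$, which is the required factorization at $Q=\infty$. So $F$ has property (5.1) in the normalized coordinates, and it is proportional to $G$. ∎

### 5.2 Proof of Lemma 2.2

(i) The hat exchanges $0\leftrightarrow1$ and $s\leftrightarrow\infty$. Applied to all three variables, it preserves the characterization (5.1), and hence the relation $F=0$. Solving (2.5) for $Q''$ gives $Q''=s'QP$, with

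$$
P=\frac{(1-s')Q+(s-1)Q'+s'-s}{s'(1-s)Q+s(s'-1)Q'+(s-s')QQ'}.
$$

Clearing denominators in (2.6) gives the same expression.

(ii) Suppose that the relation holds at the corner $Q$, with neighbours $Q'$ and $Q''$. Define the opposite variable $Q^*$ by

$$
QQ^*/s=Q'Q''/s'.\tag{5.2}
$$

Then $Q^*=sQ'P(Q,Q')$. Since $P$ is symmetric under $(Q,s)\leftrightarrow(Q',s')$, this is the relation at the corner $Q'$.

Equation (5.2) is invariant under the symmetries of the square. Repeating the argument therefore gives the relations at all four corners. The relation at a corner adjacent to $Q$ determines the fourth variable, which must then be $Q^*$. ∎

### 5.3 Proof of Lemma 3.2

Fix $j$ and consider the birational map $(X_j,X_{j+1})\mapsto(Y_j,Y_{j+1})$. By Lemma 2.1, its components are the pencils of bidegrees $(2,1)$ and $(1,2)$ through the four centres. This Cremona transformation contracts exactly the four $(1,1)$-curves through three centres, and sends them to the centres of its inverse.

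Take an irreducible curve of bidegree $(d,d)$ with multiplicity $m$ at each centre, where $3d>4m$. Its image has bidegree $(3d-4m,3d-4m)$ and multiplicity $2d-3m$ at each new centre.

The other four base points are $(\varphi(v_{jk}),\varphi(u_{j+1,k}))$. Like the centres, they lie on the biquadratic curve $x_{j+1}=z_j-x_j$. On that curve, (2.7) gives $y_j=x_j+\lambda$ and $y_{j+1}=x_{j+1}-\lambda$. So these four points go to the corresponding points for $\beta+\lambda$. For generic parameters their images are not centres. The map is therefore a local isomorphism at these points and preserves multiplicities there.

Let $\Gamma_n$ be the curve traced by $(X_j^{(n)},X_{j+1}^{(n)})$ as the initial value varies. We claim that $\Gamma_n$ has bidegree $(2n+1,2n+1)$, with multiplicity $n+1$ at the centres of $\beta^{(n)}$ and multiplicity $n$ at the other four points.

The curve $\Gamma_0$ is the $(1,1)$-curve through the centres. These exhaust its intersection with the biquadratic curve, so the claim holds for $n=0$.

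Changing $\beta^{(n-1)}$ to $-\beta^{(n-1)}$ exchanges the two sets of four points. The step from $\Gamma_{n-1}$ therefore has $(d,m)=(2n-1,n-1)$. It produces degree $2n+1$ and multiplicity $n+1$ at the new centres, and it keeps multiplicity $n$ at the other points. Each step is birational on the curve, so the initial value parametrizes $\Gamma_n$ birationally. This proves the lemma. ∎

## 6 Concluding remarks

We have extended the solutions of [9] for types $E_6^{(1)}$, $E_7^{(1)}$ and $E_8^{(1)}$ to every order and to the elliptic equation. We have also found direct continuous limits for the two $E_8^{(1)}$ equations left open there, and for the elliptic equation.

The symmetric $q$-P$(E_8^{(1)})$ also has a limit to a two-parameter Painlevé VI equation. In Theorem 4.1, take $\xi=(\nu,-\nu,\nu',-\nu')$, $\theta_1=\theta_2$ and $\theta_3=\theta_4$. The set $\{\xi_k\pm\beta_k\}$ is then stable under negation, so (2.2) is symmetric. We do not claim a four-parameter Painlevé VI limit for this equation. Nor have we classified all of its linearizable solutions, or proved convergence across the points where $f=g$.
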